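# A one-page proof of the optimal-rate theorem for communication for omniscience

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Chan, Zhou, Kennedy and Sadeghi proved that their modified decomposition algorithm finds the minimum sum-rate for omniscience, the fundamental partition and an optimal rate vector, using $O(n^2)$ submodular minimizations. Their proof rests on the Dilworth truncation theorem, the lattice of optimal partitions and the principal sequence of partitions. We prove the full theorem, for the same algorithm, from the submodular inequality alone. The min–max formula and the existence of the fundamental partition are obtained along the way.

## 1. The theorem

Let $V=\{1,\dots,n\}$ with $n\ge2$. Write $[i]=\{1,\dots,i\}$ and $r(X)=\sum_{j\in X}r_j$. Let $H:2^V\to\mathbb R$ be submodular:
$$H(X\cap Y)+H(X\cup Y)\le H(X)+H(Y).$$
In the application, $H(X)$ is the joint entropy of the observations of the users in $X$.

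A vector $r\in\mathbb R^V$ is *achievable* if it satisfies the Slepian–Wolf constraints of [1]:
$$r(V\setminus X)\ge H(V)-H(X)\qquad\text{for all nonempty }X\subseteq V. \tag{1}$$
The *minimum sum-rate* $R$ is the infimum of $r(V)$ over achievable $r$.

A partition $P$ *refines* $Q$ if every block of $P$ lies in a block of $Q$. A partition of $V$ is *proper* if it has at least two blocks. For proper $Q$, put
$$\varphi(Q)=\frac1{|Q|-1}\sum_{D\in Q}\bigl(H(V)-H(D)\bigr),$$
and let $M$ be the maximum of $\varphi$. The *fundamental partition* $P^*$ is the maximizer of $\varphi$ that refines all maximizers. We do not assume that it exists.

For real $\alpha$, put
$$f_\alpha(X)=\alpha-H(V)+H(X),\qquad f_\alpha[Q]=\sum_{D\in Q}f_\alpha(D).$$
A vector $r$ and a partition $P$ of $V$ form a *solution at $\alpha$* if

- **(a)** $r(X)\le f_\alpha(X)$ for every nonempty $X\subseteq V$;
- **(b)** $r(V)=f_\alpha[P]$;
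- **(c)** $P$ minimizes $f_\alpha[\cdot]$ over all partitions of $V$ and refines every minimizer.

In the language of [2], $P$ is the finest minimizer and $r$ is a base of the Dilworth truncation.

The modified decomposition algorithm [2, Algorithm 1] is as follows.

> **MDA.** Start with $\alpha\le M$. In each round, compute a solution $(r,P)$ at $\alpha$. If $\varphi(P)=\alpha$, output $(\alpha,P,r)$. Otherwise set $\alpha\leftarrow\varphi(P)$ and repeat.

The starting value in [2] is a value of $\varphi$, so it is at most $M$. Solutions are computed by the following procedure. It is CoordSatCapFus [2, Algorithm 3], with the initial value of $r_i$ cancelled from the update. The users may be numbered in any order.

> **Sweep$(\alpha)$.** Let $P_0$ be the empty family. For $i=1,\dots,n$:
>
> 1. Call $X$ a *candidate* if it is the union of $\{i\}$ and some blocks of $P_{i-1}$, possibly none.
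> 2. Let $r_i$ be the minimum of $f_\alpha(X)-r(X\setminus\{i\})$ over candidates $X$. Let $B_i$ be inclusion-minimal among the candidates attaining it.
> 3. Let $P_i$ consist of $B_i$ and the blocks of $P_{i-1}$ outside $B_i$. This is a partition of $[i]$.
>
> Return $(r,P_n)$.

As in [2], $\mathrm{SFM}(n)$ denotes the time needed to find the minimal minimizer of a submodular function on at most $n$ elements.

**Theorem** ([2, Theorem V.1], with the running time from [2, Section V-D]). *MDA is well defined and stops within $n$ rounds, and $\alpha$ increases strictly from each round to the next. The output satisfies the following.*

- *$\alpha=R=M$.*
- *$P$ is the fundamental partition.*
- *$r$ is achievable and $r(V)=R$.*

*This holds whichever solution is used in each round. With Sweep as the subroutine, the running time is $O(n^2\,\mathrm{SFM}(n))$.*

## 2. Previous proofs and what is new

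**Known results.** Csiszár and Narayan [1] proved $R\ge M$, and Chan [3] proved equality. The fundamental partition was introduced in [4]. Pathegama and Bhattacharya [5] recently reproved the identity $R=M$ without Dilworth truncation. They use the dual linear program, strict supermodularity and a perturbation argument.

Earlier algorithms for optimal rates appear in [6, 7]. The theorem above is from [2]. A later algorithm [8] runs in time $O(n\,\mathrm{SFM}(n))$ by using parametric submodular minimization. Its analysis takes the principal sequence of partitions and the correctness of Sweep as inputs.

**The existing proof.** The proof in [2] has five components:

1. The Dilworth truncation theorem and its min–max relation [9, Theorems 2.5 and 2.6].
2. The lattice of minimizing partitions [10], which supplies a finest minimizer.
3. The correctness of a second greedy algorithm, which minimizes over all sets containing $i$, and the recovery of a partition from its tight sets [2, Appendix B].
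4. A reduction of Sweep to that second algorithm [2, Lemmas V.3, V.6 and V.7].
5. The principal sequence of partitions and the location of its critical values [10, 11], [2, Appendix A].

**What is new.** The contribution is a direct proof of the lemma in Section 3.1, which replaces components 1–4. The blocks produced by Sweep are tight by construction. It remains to show that the vector is feasible and the partition is finest. In both cases, the first failure produces a candidate that contradicts the choice made by Sweep. One argument takes a union and the other an intersection. No second algorithm or structure theorem is needed.

Component 5 is replaced by the standard one-inequality analysis of the Newton–Dinkelbach method [12], which Cunningham [13] used for network strength. Greedy vectors and the uncrossing of tight sets are also classical [14, 15], and the idea of fusing blocks is in [10].

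I claim no novelty for these techniques or for the algorithm. The identity $R=M$ on its own already has a short classical proof by tight sets. The simplification concerns the whole theorem: the value, the finest partition, the rate vector and the algorithm that computes them.

## 3. The proof

### 3.1 One sweep

**Lemma.** *For every real $\alpha$, Sweep$(\alpha)$ returns a solution at $\alpha$.*

**Proof.** The *slack* $s(X)=f_\alpha(X)-r(X)$ is submodular. Each $r_i$ is set once and never changed, so the choice of $r_i$ and $B_i$ says:

> $(*)$ We have $s(B_i)=0$. Every candidate $X$ at step $i$ has $s(X)\ge0$, and $s(X)>0$ if $X\subsetneq B_i$.

Every block of $P_i$ is some $B_j$ with $j\le i$, and so has slack zero. Summing over $P_n$ gives **(b)**.

Suppose **(a)** fails. Take the least $i$ such that $[i]$ contains a nonempty set of negative slack, and a largest such set $X\subseteq[i]$. Then $i\in X$. If a block $C$ of $P_{i-1}$ meets $X$, then $s(X\cap C)\ge0$ by the choice of $i$, so
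$$s(X\cup C)\le s(X)+s(C)-s(X\cap C)<0.$$
Since $X$ is largest, $C\subseteq X$. Thus $X$ is a candidate at step $i$, contradicting $(*)$.

For **(c)**, note that every partition $Q$ of $V$ satisfies
$$f_\alpha[Q]-r(V)=\sum_{D\in Q}s(D)\ge0.$$
By (b), $P_n$ is a minimizer, and every block of every minimizer has slack zero.

Suppose $P_n$ does not refine a minimizer $Q$. Take the least $i$ such that $B_i$ lies in no block of $Q$, and let $D$ be the block of $Q$ containing $i$. By the choice of $i$, each block of $P_{i-1}$ is inside $D$ or disjoint from it. Thus $B_i\cap D$ is a candidate at step $i$, strictly smaller than $B_i$. By $(*)$ and (a),
$$0<s(B_i\cap D)+s(B_i\cup D)\le s(B_i)+s(D)=0,$$
a contradiction. ∎

### 3.2 Proof of the theorem

The definitions give $f_\alpha[\{V\}]=\alpha$ and, for proper $Q$,
$$f_\alpha[Q]=\alpha-(|Q|-1)\bigl(\varphi(Q)-\alpha\bigr). \tag{2}$$

**Each round is well defined.** Let $(r,P)$ be a solution at some $\alpha\le M$. By (2), a maximizer $Q$ of $\varphi$ has $f_\alpha[Q]\le\alpha$. If $P$ were $\{V\}$, then $Q$ would be a minimizer not refined by $P$. So $P$ is proper. Since $f_\alpha[P]\le\alpha$, (2) gives
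$$\alpha\le\varphi(P)\le M.$$
Hence each non-final round strictly increases $\alpha$ and preserves $\alpha\le M$.

**There are at most $n$ rounds.** Let $P$ and $P'$ come from consecutive non-final rounds, the first at $\alpha$. Then $\alpha<\varphi(P)<\varphi(P')$. Since $f_\alpha[P]\le f_\alpha[P']$, (2) gives
$$(|P'|-1)\bigl(\varphi(P')-\alpha\bigr)\le(|P|-1)\bigl(\varphi(P)-\alpha\bigr). \tag{3}$$
So $|P'|<|P|$. The number of blocks lies between $2$ and $n$, so at most $n-1$ rounds are non-final.

**The output is optimal.** Summing (1) over the blocks of a proper partition $Q$ shows that every achievable vector has sum at least $\varphi(Q)$. Hence $M\le R$.

In the final round $\varphi(P)=\alpha$, so $r(V)=f_\alpha[P]=\alpha$ by (b) and (2). For a vector of sum $\alpha$, condition (a) is exactly (1). Thus $r$ is achievable, and
$$R\le r(V)=\alpha=\varphi(P)\le M\le R.$$
Equality holds throughout. By (2), every maximizer $Q$ of $\varphi$ now has $f_\alpha[Q]=\alpha=f_\alpha[P]$. By (c), $P$ refines $Q$. So $P$ is the fundamental partition.

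**Running time.** Step $i$ of Sweep minimizes
$$U\longmapsto f_\alpha\bigl(\{i\}\cup\textstyle\bigcup U\bigr)-r\bigl(\bigcup U\bigr)$$
over subfamilies $U\subseteq P_{i-1}$. This function is submodular, because the blocks are disjoint and so $U\mapsto\bigcup U$ preserves unions and intersections. There are at most $n$ rounds of $n$ steps each. ∎

The proof uses no outside result. To read the bound as polynomial time, one uses, as [2] does, that a submodular function given by a value oracle can be minimized in strongly polynomial time [16, 17]. A minimal minimizer is found by deleting each element in turn whenever the deletion leaves the minimum unchanged.

## 4. Companion results

Nothing in this section is needed for the theorem. Sections 4.1–4.3 show that the same lemma gives the companion results of [2] on integral rates, weighted rates and decomposition. Section 4.4 sharpens the round count for integer-valued entropies.

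### 4.1 Integral and fractional rates

**Corollary 1.** *The vector $r$ returned by Sweep$(\alpha)$ has $r(V)=\alpha$ if and only if $\alpha\ge R$, and it is then achievable. If $H$ is integer-valued, then:*

- *the least sum of an achievable integer vector is $\lceil R\rceil$, and Sweep$(\lceil R\rceil)$ returns a vector attaining it;*
- *Sweep$(R)$ returns an optimal $r$ for which $(|P^*|-1)\,r$ is integral.*

**Proof.** We have $r(V)=\min_Q f_\alpha[Q]$. By (2), this equals $\alpha$ exactly when $\alpha\ge M=R$, and then (a) is (1).

By induction, each $r_i$ is an integer combination of $\alpha$ and values of $H$. Both integrality claims follow, since $(|P^*|-1)R=\sum_{C\in P^*}(H(V)-H(C))$ is an integer. Finally, an achievable integer vector has sum at least $\lceil R\rceil$. ∎

This also proves the correctness of the sum-rate increment algorithm of [2], which raises an integer lower bound $\alpha$ until $r(V)=\alpha$.

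### 4.2 Weighted rates

**Corollary 2.** *Let $\alpha\ge R$ and $w_1\le\dots\le w_n$. The vector $r$ returned by Sweep$(\alpha)$ minimizes $\sum_iw_ix_i$ over the polytope of achievable vectors $x$ of sum $\alpha$. It is a vertex of that polytope.*

**Proof.** Every such $x$ satisfies (a), so $x([i])\le f_\alpha[P_i]=r([i])$ for all $i$. The first claim follows from
$$\sum_i w_ix_i=w_n\alpha-\sum_{i<n}(w_{i+1}-w_i)\,x([i]).$$
For strictly increasing weights, $r$ is the unique minimizer, so it is a vertex. ∎

### 4.3 Decomposition along the fundamental partition

Put $f=f_R$. For nonempty $X$, let $\hat f(X)$ be the minimum of $f[Q]$ over partitions $Q$ of $X$. A nonempty set $X\subsetneq V$ is a *separator* if $\hat f(X)+\hat f(V\setminus X)=\hat f(V)$.

**Corollary 3.** *The minimal separators are the blocks of $P^*$. The set of optimal rate vectors is the product, over $C\in P^*$, of the sets*
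$$K_C=\{x\in\mathbb R^C:\ x(C)=f(C),\ \ x(X)\le f(X)\text{ for all nonempty }X\subseteq C\}.$$
*Hence any objective $\sum_i g_i(x_i)$ can be minimized over the optimal rate vectors one block at a time.*

**Proof.** A nonempty $X\subsetneq V$ is a separator exactly when it is a union of blocks of some minimizer of $f[\cdot]$. By (c), this means that it is a union of blocks of $P^*$.

An optimal $x$ satisfies (a) and $x(V)=R=f[P^*]$. So $x(C)=f(C)$ for each $C\in P^*$, and $x$ lies in the product.

Conversely, let $x$ lie in the product, so that $x(V)=R$. Let $r$ and $s$ be the vector and slack from Sweep$(R)$. Given a nonempty $X$, let $C_1,\dots,C_m$ be the blocks of $P^*$ that meet it. Add them to $X$ one at a time, using $s(Y)\ge s(Y\cap C_j)+s(Y\cup C_j)$ at each step. This gives
$$s(X)\ge\sum_j s(X\cap C_j)+s(C_1\cup\dots\cup C_m)\ge\sum_j s(X\cap C_j).$$
Adding $r(X)$ to both sides gives $f(X)\ge\sum_j f(X\cap C_j)\ge x(X)$. Thus $x$ is achievable, and hence optimal. ∎

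### 4.4 Fewer rounds for integer-valued entropies

Inequality (3) also shows that the unmodified MDA needs only logarithmically many rounds for finite linear sources. The argument is Radzik's analysis of Newton's method [18].

**Corollary 4.** *Suppose that $H$ is integer-valued and nondecreasing, with $H(\emptyset)=0$ and $H(V)\ge1$. If MDA starts at a value of $\varphi$, it stops within $2+\log_4\bigl(n^3H(V)\bigr)$ rounds.*

**Proof.** Let there be $N$ non-final rounds. We may assume $N\ge1$. In round $t\le N$, put $k_t=|P|-1$ and $d_t=\varphi(P)-\alpha>0$. For $t<N$, inequality (3) reads
$$k_{t+1}(d_t+d_{t+1})\le k_td_t.$$
Squaring and using $(d_t+d_{t+1})^2\ge4d_td_{t+1}$ gives $4k_{t+1}^2d_{t+1}\le k_t^2d_t$.

Monotonicity and subadditivity of $H$ give $0\le\varphi\le H(V)$, so $k_1^2d_1\le n^2H(V)$. In every round, $(|P|-1)\varphi(P)$ is an integer and $\alpha$ is a rational number with denominator less than $n$. Hence $k_N^2d_N\ge k_Nd_N\ge1/n$. It follows that $4^{N-1}\le n^3H(V)$. ∎
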